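\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,bm}

\newcommand{\ba}{\bm{a}}
\newcommand{\bt}{\bm{t}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Contests with Equal Sharing of Prizes:\\ A Short Proof of PPAD$\cap$PLS-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Contests with Equal Sharing of Prizes: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
We consider simultaneous contests in which every player produces output along one activity and every contest splits a fixed prize equally among the players who meet its threshold. A theorem of Elkind, Ghosh and Goldberg states that computing a mixed Nash equilibrium of such a game is (PPAD$\cap$PLS)-complete, whether the players have linear budgets or linear costs. We give a short and complete proof. We start from the same problem as they do, identical interest polytensor games, but we replace their five-stage calculation of the prizes by a single formula. Its correctness follows from pairing off the terms of an alternating sum. The argument is the same for interactions of every constant order, and it handles budgets and costs together.

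\keywords{contest theory \and mixed Nash equilibrium \and computational complexity \and inclusion--exclusion.}
\end{abstract}

\section{Introduction}
In a contest, players spend resources in order to win a prize~\cite{vojnovic}. Often one investment counts towards many contests at once. A news website that specializes in a topic, for example, competes for every group of readers interested in that topic, and it shares each group's attention with the other websites that serve the group.

Elkind, Ghosh and Goldberg~\cite{egg} model such situations by \emph{single-activity games}. A player chooses an activity and a level of output, and this choice determines the contests that she wins. A contest with prize $V$ and $r$ winners pays $V/r$ to each of them. These games are congestion games of a very restricted kind, since a resource is described by one non-negative number instead of an arbitrary table of payoffs. The main theorem of~\cite{egg} says that their mixed equilibria are nevertheless as hard to compute as those of general explicit congestion games.

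The difficulty in proving this is a mismatch between two kinds of rewards. In the games known to be hard from~\cite{br}, five players are rewarded when \emph{all} of them take prescribed actions. A contest pays \emph{any} player who takes a prescribed action, and it pays her more when the others do not. In this paper we bridge the two by inclusion--exclusion.

\subsection{Our Results}
We prove the theorem of Elkind et al.\ for both the budget model and the cost model (Theorem~\ref{thm:main}). The only external input is the theorem of Babichenko and Rubinstein~\cite{br} on which the original proof also rests.

Suppose that a set $S$ of $\kappa$ players should each receive $u$ when they play a target profile $\bt$. For every non-empty $T\subseteq S$, we create a contest that accepts the target actions of the players in $T$ and has the prize
\[
    \text{constant}+(-1)^{|T|-1}\,\kappa\, u .
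\]
If some player misses her target, then the signed terms cancel in pairs. If nobody misses, then they pay exactly $u$ to each player. The constant keeps the prizes positive, and it does not affect incentives because every profile serves as a target.

By comparison, the proof in~\cite{egg} introduces five types of contests one after another and tracks a residual sum of unwanted payments after each type. Our proof has no stages and no residuals, and the case $\kappa=5$ is no longer than the case $\kappa=2$. The formula also corrects the prizes printed in~\cite{egg} (Remark~\ref{rem:printed}). We include the arguments for approximate equilibria and for membership in PPAD$\cap$PLS.

The paper is organized as follows. Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:model} defines the games, and Section~\ref{sec:proof} contains the whole proof.

\subsection{Related Work}\label{sec:related}
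Simultaneous contests with equal sharing appear in the work of May et al.~\cite{may} and in the book of Vojnovi\'c~\cite{vojnovic}. The closest work to ours is that of Elkind et al.~\cite{egg}, and we keep the outline of their reduction. They introduced the idea of reducing from polytensor games with one activity per action, and of using contests that accept at most one activity of each player. They also simulate negative prizes by adding a constant, and use budgets or costs to keep each player on her own activities. Our contribution is the closed form for the prizes and its verification.

The classes PLS and PPAD were defined by Johnson et al.~\cite{jpy} and by Papadimitriou~\cite{pap}. Daskalakis and Papadimitriou~\cite{dp} placed mixed equilibria of congestion games in a subclass CLS of their intersection, and Fearnley et al.~\cite{fghs} showed that CLS $=$ PPAD$\cap$PLS. Babichenko and Rubinstein~\cite{br} then proved completeness for explicit congestion games and for identical interest $5$-polytensor games.

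Recently, Anagnostides et al.~\cite{apy} proved hardness for identical interest games with only pairwise interactions. This opens another route to Theorem~\ref{thm:main}, by adapting the {\sc Max-Cut} gadget that Elkind et al.\ use for pure equilibria. That route moves the removal of higher-order interactions into~\cite{apy}, which needs a new decoding argument on top of the hardness of quadratic programs~\cite{qp} and of local {\sc Max-Cut}~\cite{sy}. Our proof of Theorem~\ref{thm:main} uses none of these results. For us, the higher order costs one binomial identity.

The algebra behind our formula is classical. Equal sharing is the Shapley value~\cite{shapley} of the cooperative game ``some member of $T$ is present'', and inclusion--exclusion expresses the game ``all members of $S$ are present'' as an alternating sum of such games. Ui~\cite{ui} represents potential games by Shapley values, and Gopalakrishnan et al.~\cite{gmw} use decompositions of this kind for cost sharing games. We verify the identity that we need directly.

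\section{Model and Mixed Nash Equilibrium}\label{sec:model}
A \emph{linear single-activity game}~\cite{egg} has a set of players $[n]=\{1,\ldots,n\}$, a finite set of activities, and a finite set of contests. Contest $j$ has a prize $V_j\ge0$ and a weight $w_{j,\ell}\ge0$ for each activity $\ell$. An action is a pair $(\ell,b)$, meaning an output of $b\ge0$ along activity $\ell$. This action \emph{wins} contest $j$ if $w_{j,\ell}\,b\ge1$, and the winners of $j$ split $V_j$ equally. There are two versions of the game.
\begin{itemize}
    \item \textbf{Budget.} Player $i$ has coefficients $\beta_{i,\ell}>0$ and may play $(\ell,b)$ only if $\beta_{i,\ell}\,b\le1$. Her utility $U_i$ is the total prize that she receives.
    \item \textbf{Cost.} Player $i$ has coefficients $c_{i,\ell}>0$ and may play any $(\ell,b)$. Her utility $U_i$ is the total prize that she receives, minus $c_{i,\ell}\,b$.
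\end{itemize}
Utilities extend to mixed strategies by taking expectations.

\begin{definition}[$\epsilon$-Mixed Nash Equilibrium ($\epsilon$-MNE)]
A profile $\mu$ of independent mixed strategies is an {\em $\epsilon$-MNE} if no player can raise her expected utility by more than $\epsilon$ by changing her own strategy. A $0$-MNE is called {\em exact}.
\end{definition}

As in~\cite{br}, the problem of \emph{finding an MNE} takes a game and an accuracy $\epsilon>0$, with all numbers rational and written in binary, and asks for an $\epsilon$-MNE. A mixed strategy is given as a list of actions and their probabilities. Hardness of this problem implies hardness of finding an exact MNE.

\section{Single-Activity Games: Completeness by Inclusion--Exclusion}\label{sec:proof}

\begin{theorem}[stated in \cite{egg}]\label{thm:main}
Finding an MNE of a linear single-activity game is {\em (PPAD$\cap$PLS)}-complete, in the budget model as well as in the cost model.
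\end{theorem}

The proof compares these games with two other classes. In an \emph{explicit congestion game}, each player has an explicit list of actions, each action is a set of resources, and each resource has a table giving the payoff to each of its users as a function of their number. A player's utility is the sum of her payoffs. The second class is the following.

\begin{definition}[{\sc $\kappa$-Polytensor}]
Each of $n\ge\kappa$ players has a finite action set $A_i$. For every set $S$ of $\kappa$ players, there is a table $u_S:A_S\to[0,1]$, where $A_S=\prod_{q\in S}A_q$. At a profile $\ba$, player $i$ has utility $u_i(\ba)=\sum_{S\ni i}u_S(\ba_S)$.
\end{definition}
The range $[0,1]$ is only a normalization, as the tables can be shifted and then rescaled together with the accuracy.

\begin{theorem}[\cite{br}]\label{thm:br}
Finding an MNE is {\em (PPAD$\cap$PLS)}-complete for {\sc $5$-Polytensor} games and for explicit congestion games.
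\end{theorem}

\paragraph{Construction.}
Fix a constant $\kappa$ and a {\sc $\kappa$-Polytensor} game with disjoint action sets. The single-activity game has the same players, and its set of activities is $A_1\cup\cdots\cup A_n$. For every set $S$ of $\kappa$ players, every $\bt\in A_S$, and every non-empty $T\subseteq S$, there is a contest $\cC_S(\bt,T)$. It has weight $1$ for the activities $t_q$ with $q\in T$, weight $0$ for all other activities, and the prize
\begin{equation}\label{eq:prize}
    3n+(-1)^{|T|-1}\,\kappa\,u_S(\bt)\ \ge\ 2n .
\end{equation}
Let $P$ be the sum of all the prizes. The coefficient of player $i$ for activity $\ell$, that is, $\beta_{i,\ell}$ or $c_{i,\ell}$, is $1$ if $\ell\in A_i$ and $P$ otherwise. There are $2^\kappa-1$ contests per table entry, so the construction takes polynomial time.

\paragraph{Analysis.}
We identify $a_i\in A_i$ with the action $(a_i,1)$ of player $i$. The first lemma shows that the two games agree on these actions, and the second shows that no other actions matter.

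\begin{lemma}\label{lem:payoff}
For each player $i$, the difference $U_i(\ba)-u_i(\ba)$ is the same for all $\ba\in A_1\times\cdots\times A_n$.
\end{lemma}
\begin{proof}
Fix $S\ni i$. For $\bt\in A_S$, let $E_{\bt}=\{q\in S\mid a_q=t_q\}$. The winners of $\cC_S(\bt,T)$ are the players in $T\cap E_{\bt}$. Hence, the share of player $i$ is
\[
    s(\bt,T)=\begin{cases}1/|T\cap E_{\bt}| &\text{if } i\in T\cap E_{\bt},\\ 0&\text{otherwise,}\end{cases}
\]
and we also use this formula for $T=\emptyset$. By~\eqref{eq:prize}, the contests of $S$ pay her
\begin{equation}\label{eq:total}
    3n\sum_{\bt\in A_S}\sum_{T\subseteq S}s(\bt,T)
    \;+\;\sum_{\bt\in A_S}u_S(\bt)\Bigl[\kappa\sum_{T\subseteq S}(-1)^{|T|-1}s(\bt,T)\Bigr].
\end{equation}
The first term does not depend on $\ba$. Indeed, $s(\bt,T)$ is determined by $E_{\bt}$ and $T$, and each $E\subseteq S$ equals $E_{\bt}$ for exactly $\prod_{q\in S\setminus E}(|A_q|-1)$ tuples $\bt$.

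Now consider the bracket. If $\bt\ne\ba_S$, pick $q\in S\setminus E_{\bt}$. Adding $q$ to $T$ or removing it from $T$ flips the sign and preserves $s(\bt,T)$, so the bracket is $0$. If $\bt=\ba_S$, then grouping the sets $T\ni i$ by their size $r$ shows that the bracket is
\[
    \sum_{r=1}^{\kappa}(-1)^{r-1}\frac{\kappa}{r}\binom{\kappa-1}{r-1}
    =\sum_{r=1}^{\kappa}(-1)^{r-1}\binom{\kappa}{r}=1 .
\]
So \eqref{eq:total} is a constant plus $u_S(\ba_S)$. Player $i$ wins no contest of a set $S\not\ni i$, and in the cost model she pays the constant $1$. Summing over $S\ni i$ gives the claim.
\qed\end{proof}

\begin{lemma}\label{lem:round}
For every $\epsilon\ge0$, an $\epsilon$-MNE of the single-activity game can be converted in polynomial time into a $(1+2nP)\epsilon$-MNE of the polytensor game.
\end{lemma}
\begin{proof}
Call an action $(\ell,b)$ of player $i$ \emph{stray} if $b<1$ or $\ell\notin A_i$. We \emph{round} a stray action to a fixed element of $A_i$, and any other action $(\ell,b)$ to $(\ell,1)$. The following hold whatever the other players do.
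\begin{itemize}
    \item Rounding a non-stray action keeps the set of contests won and does not raise the cost.
    \item Rounding a stray action raises the player's utility by at least $1$. Indeed, a stray action has utility at most $0$: if $b<1$ it wins nothing, and otherwise it violates the budget or costs at least $P$. An action in $A_i$ wins some contest, so it earns at least $2n/n=2$ at a cost of at most $1$.
\end{itemize}
Let $\mu$ be an $\epsilon$-MNE, and let $\nu$ be obtained from $\mu$ by rounding every action. Deviating from $\mu_i$ to $\nu_i$ gains player $i$ at least the probability that she strays, so this probability is at most $\epsilon$. Since the gain is non-negative, we also have
\[
    U_i(a_i,\mu_{-i})-U_i(\nu_i,\mu_{-i})\le\epsilon\qquad\text{for all }a_i\in A_i .
\]
Rounding the other players' actions changes the prize of player $i$ only if one of them strays, which has probability at most $n\epsilon$, and then by at most $P$. Thus, replacing $\mu_{-i}$ by $\nu_{-i}$ moves each of the two terms by at most $nP\epsilon$. By Lemma~\ref{lem:payoff},
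\[
    u_i(a_i,\nu_{-i})-u_i(\nu)=U_i(a_i,\nu_{-i})-U_i(\nu)\le(1+2nP)\epsilon ,
\]
as required.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
\textbf{Hardness.} Given a {\sc $5$-Polytensor} game and an accuracy $\delta$, apply the construction with $\kappa=5$ and set $\epsilon=\delta/(1+2nP)$. Hardness follows from Lemma~\ref{lem:round} and Theorem~\ref{thm:br}.

\textbf{Membership.} In an arbitrary linear single-activity game, restrict each player to her feasible actions of the form $(\ell,0)$ or $(\ell,1/w_{j,\ell})$ with $w_{j,\ell}>0$. There are polynomially many of these. Any feasible action can be lowered to one of them without losing a contest or raising the cost, so an $\epsilon$-MNE of the restricted game is an $\epsilon$-MNE of the original game. The restricted game is an explicit congestion game. Contest $j$ is a resource that pays $V_j/r$ to each of its $r$ users. Each action uses the contests that it wins, together with a private resource that pays minus its cost (zero in the budget model).\footnote{Sign conventions for congestion games are immaterial here. If there are $m$ contests, we may shift the payoffs of each by a constant $C$, and the payoff of the private resource of an action that wins $h$ contests by $(m+1-h)C$. All utilities then shift by $(m+1)C$.} Theorem~\ref{thm:br} now gives membership.
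\qed\end{proof}

\begin{remark}\label{rem:printed}
The prizes printed in the arXiv version of~\cite{egg} do not cancel as claimed there. In the three-player sketch, let the table $v_S$ be the indicator of one profile $\bt$, and let both partners of player $i$ miss their targets. Switching to $t_i$ leaves the polytensor utility of $i$ unchanged. However, it gains her $1$ from the Type-3 contests, loses her $1$ from the Type-1 contests, and gains her a positive amount from the Type-2 contests. The reason is that a contest on two activities also pays a player whose partner misses. Formula~\eqref{eq:prize} accounts for these payments, and the statement of the theorem is unaffected.
\end{remark}

Since the reduction works for every constant $\kappa$, it can also be combined with the result of Anagnostides et al.~\cite{apy} that finding an exact MNE of a {\sc $2$-Polytensor} game is (PPAD$\cap$PLS)-hard. Taking $\kappa=2$ and $\epsilon=0$ in Lemma~\ref{lem:round} gives the following.

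\begin{corollary}
In both models, finding an exact MNE is {\em (PPAD$\cap$PLS)}-hard even if all weights are $0$ or $1$ and every contest has at most two non-zero weights.
\end{corollary}

\section{Conclusion and Future Work}
We have shown that equally shared prizes reproduce any identical interest polytensor game of constant order, up to additive constants, through one alternating sum. This gives a short proof that mixed equilibria of single-activity games are (PPAD$\cap$PLS)-complete. The reduction relies on each player having her own activities. Elkind et al.~\cite{egg} show that pure equilibria are hard to compute even for identical players, and it would be interesting to find an equally short argument for mixed equilibria in that setting.

\begin{thebibliography}{99}

\bibitem{apy}
Anagnostides, I., Panageas, I., Yan, J.: The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225 (2026)

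\bibitem{br}
Babichenko, Y., Rubinstein, A.: Settling the complexity of Nash equilibrium in congestion games. In: STOC, pp. 1426--1437 (2021)

\bibitem{dp}
Daskalakis, C., Papadimitriou, C.H.: Continuous local search. In: SODA, pp. 790--804 (2011)

\bibitem{egg}
Elkind, E., Ghosh, A., Goldberg, P.W.: Simultaneous contests with equal sharing allocation of prizes: computational complexity and price of anarchy. In: SAGT (2022). Full version: arXiv:2207.08151

\bibitem{fghs}
Fearnley, J., Goldberg, P.W., Hollender, A., Savani, R.: The complexity of gradient descent: CLS $=$ PPAD$\cap$PLS. In: STOC (2021)

\bibitem{qp}
Fearnley, J., Goldberg, P.W., Hollender, A., Savani, R.: The complexity of computing KKT solutions of quadratic programs. In: STOC (2024)

\bibitem{gmw}
Gopalakrishnan, R., Marden, J.R., Wierman, A.: Potential games are necessary to ensure pure Nash equilibria in cost sharing games. Mathematics of Operations Research \textbf{39}(4), 1252--1296 (2014)

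\bibitem{jpy}
Johnson, D.S., Papadimitriou, C.H., Yannakakis, M.: How easy is local search? Journal of Computer and System Sciences \textbf{37}(1), 79--100 (1988)

\bibitem{may}
May, A., Chaintreau, A., Korula, N., Lattanzi, S.: Filter \& follow: how social media foster content curation. In: SIGMETRICS (2014)

\bibitem{pap}
Papadimitriou, C.H.: On the complexity of the parity argument and other inefficient proofs of existence. Journal of Computer and System Sciences \textbf{48}(3), 498--532 (1994)

\bibitem{sy}
Sch\"affer, A.A., Yannakakis, M.: Simple local search problems that are hard to solve. SIAM Journal on Computing \textbf{20}(1), 56--87 (1991)

\bibitem{shapley}
Shapley, L.S.: A value for $n$-person games. In: Contributions to the Theory of Games II, pp. 307--317. Princeton University Press (1953)

\bibitem{ui}
Ui, T.: A Shapley value representation of potential games. Games and Economic Behavior \textbf{31}(1), 121--135 (2000)

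\bibitem{vojnovic}
Vojnovi\'c, M.: Contest Theory: Incentive Mechanisms and Ranking Methods. Cambridge University Press (2015)

\end{thebibliography}
\end{document}
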